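\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
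\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fM}{\mathfrak{M}}

\begin{document}

\title[Non-Cohen-Macaulay splinters]{Perfectoid purity and non-Cohen-Macaulay splinters of mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a complete local ring of mixed characteristic $(0,p)$. We prove that $T$ is the completion of a Noetherian derived splinter if there are a perfectoid $T$-algebra $B$ and an element $b\in\sqrt{pB}$ for which the map $T\to B$, $1\mapsto b$, is pure. This condition characterizes the completions of the local domains with a somewhat stronger splitting property. Loepp and Simpson asked whether their theorems on noncatenary and non-Cohen-Macaulay splinters of prime characteristic have analogues in mixed characteristic. We show that they do. For every prime $p$ and every $d\geq 3$, we construct $d$-dimensional local derived splinters of mixed characteristic $(0,p)$ that are not catenary, and others that are unique factorization domains with an isolated singularity and have depth two. Thus Bhatt's theorem that excellent splinters of mixed characteristic are Cohen-Macaulay does not extend to all Noetherian local rings. We obtain derived splinters with the same properties in equal characteristic zero.
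\end{abstract}

\maketitle

\section{Introduction}

A Noetherian domain $R$ is a \textit{splinter} if it is a direct summand of each of its module-finite extension rings. It is a \textit{derived splinter} if $R\to\RG(Y,\cO_Y)$ splits in the derived category for every proper surjective morphism $Y\to\Spec R$. Regular rings are splinters by the direct summand theorem, whose proof was completed by Andr\'e \cite{And18}, and they are derived splinters by a theorem of Bhatt \cite{Bha18}. Among excellent rings these conditions force mild singularities. An excellent local splinter is Cohen-Macaulay in prime characteristic by Hochster and Huneke \cite{HH92}, and in mixed characteristic by Bhatt \cite{Bha20}. A complex variety is a derived splinter precisely when it has rational singularities \cite{Kov00}, \cite{Bha12}, and then it is Cohen-Macaulay as well.

The definitions make sense without excellence, and one would like to know whether these conclusions persist. Splinters containing $\mathbb Q$ are just normal domains, and Ogoma \cite{Ogo80} showed that these need not be catenary. Building on \cite{LR01}, S.~Loepp and A.~Simpson settled the case of prime characteristic. We summarize their Theorems A--D.

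\begin{theorem}[{\bf Loepp-Simpson} \cite{LS24}]\label{thm:LS}
The following hold in prime characteristic.\\
{\rm (A)} There is a noncatenary local splinter.\\
{\rm (B)} A complete local ring $T$ of dimension at least two is the completion of a weakly F-regular domain under a condition which, for F-finite $T$, says that $T$ is F-pure with nonmaximal splitting prime. The domain can be taken noncatenary if $T$ is not equidimensional and $\depth T\geq2$.\\
{\rm (C)} There is a weakly F-regular local UFD that is not Cohen-Macaulay.\\
{\rm (D)} If $T$ is Gorenstein and satisfies a condition similar to that in {\rm (B)}, then $T$ is the completion of an F-regular UFD.
\end{theorem}

Their proofs rest on tight closure, and they left the remaining case open.

\begin{question}[{\cite[Question 4]{LS24}}]\label{que:LS}
Do results analogous to Theorems A--D hold for splinters in mixed characteristic?
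\end{question}

We answer Question \ref{que:LS} affirmatively, and the rings we construct are in fact derived splinters. The role of F-purity is played by a variant of perfectoid purity \cite{BMP24}. Section \ref{sec:prel} collects what we need about splitting maps, perfectoid rings and rings with a prescribed completion. In Section \ref{sec:criterion} we prove the following criterion.

\begin{theorem}\label{thm:intro1}
Let $T$ be a complete local ring of residue characteristic $p>0$. The following are equivalent.\\
{\rm (i)} There are a perfectoid $T$-algebra $B$ and $b\in\sqrt{pB}$ such that the $T$-linear map $T\to B$, $1\mapsto b$, is pure.\\
{\rm (ii)} $T$ is the completion of a local domain $R$ of characteristic zero with the following property. For every nonzero $c\in R$ there is a power $q$ of $p$ such that
$$R\to\RG(Y,\cO_Y),\qquad 1\mapsto\gamma,$$
splits whenever $Y\to\Spec R$ is proper and surjective and $\gamma\in H^0(Y,\cO_Y)$ satisfies $\gamma^q=c$.
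\end{theorem}

Taking $c=\gamma=1$ shows that a ring as in (ii) is a derived splinter. The next result is the analogue of parts (B) and (D) of Theorem \ref{thm:LS}. In its second part, a hypothesis on the size of the residue field replaces the Gorenstein hypothesis.

\begin{corollary}\label{cor:intro}
Let $(T,\fm)$ satisfy the conditions of Theorem \ref{thm:intro1}.\\
{\rm (1)} $T$ is the completion of a Nagata derived splinter, which is catenary if and only if $T$ is equidimensional.\\
{\rm (2)} If $\dim T\geq 2$ and $|T/\fm|=|T|$, then $T$ is the completion of a derived splinter that is a UFD.
\end{corollary}

In Section \ref{sec:SR} we verify the criterion for Stanley-Reisner rings by a computation of colon ideals. The computation is precise enough to give a result in equal characteristic zero too.

\begin{theorem}\label{thm:intro2}
Let $D$ be a complete regular local ring of characteristic zero and positive dimension, with arbitrary residue field. Let $I$ be a proper ideal of $D[[x_1,\ldots,x_n]]$ generated by squarefree monomials in the $x_i$. Then both conclusions of Corollary \ref{cor:intro} hold for $T=D[[x_1,\ldots,x_n]]/I$.
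\end{theorem}

Section \ref{sec:examples} contains the analogues of parts (A) and (C).

\begin{theorem}\label{thm:intro3}
Let $d\geq3$. In every mixed characteristic $(0,p)$, and in equal characteristic zero, there exist\\
{\rm (1)} a $d$-dimensional Nagata local derived splinter that is not catenary, and\\
{\rm (2)} a $d$-dimensional local derived splinter of depth two that is a universally catenary UFD with an isolated singularity.
\end{theorem}

Splinters are normal, so no such examples exist when $d\leq2$.

\subsection{Notation and Conventions}
Rings are commutative with identity. Local rings are Noetherian by convention, but perfectoid rings and valuation rings need not be. The completion of a local ring $R$ is $\widehat R$, and the cardinality of a set $X$ is $|X|$. The letters $q$ and $r$ denote powers of a fixed prime $p$. We write $\mathbf D(R)$ for the derived category of $R$-modules. An element $\gamma\in H^0(M)$, where $M\in\mathbf D(R)$, is the same as a morphism $R\to M$, which we denote by $1\mapsto\gamma$. Our general references are \cite{Mat} and \cite{Stacks}.

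\section{Preliminaries}\label{sec:prel}

\subsection{Splinters and splitting maps}
Every derived splinter is a splinter, and every splinter is normal \cite[Lemma 2.1.1]{DT23}. We use two standard facts about splittings.

\begin{lemma}\label{lem:matlis}
Let $T$ be a complete local ring, $E$ the injective hull of its residue field, and $u$ a generator of the socle of $E$. Let $R\to T$ be a ring map, $M\in\mathbf D(R)$ and $\gamma\in H^0(M)$. There is a morphism $M\to T$ in $\mathbf D(R)$ taking $\gamma$ to $1$ if and only if $\gamma\otimes u\neq0$ in $H^0(M\otimes^{\mathbf L}_RE)$.
\end{lemma}

\begin{proof}
Since $T=\mathbf R\Hom_T(E,E)$ and $E$ is injective, adjunction gives
$$\Hom_{\mathbf D(R)}(M,T)=\Hom_T\big(H^0(M\otimes^{\mathbf L}_RE),E\big).$$
The map corresponding to $\varphi\colon M\to T$ takes $\gamma\otimes u$ to $\varphi(\gamma)u$, which is nonzero exactly when $\varphi(\gamma)$ is a unit. The lemma follows because $E$ is a cogenerator.
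\end{proof}

In particular, for a $T$-module $B$ and $b\in B$, the map $T\to B$, $1\mapsto b$, is pure if and only if it splits, if and only if $b\otimes u\ne0$ in $B\otimes_TE$.

\begin{lemma}\label{lem:descent}
Let $R$ be Noetherian, $M$ a bounded complex of $R$-modules with finitely generated cohomology, and $\gamma\in H^0(M)$. Let $U\to U'$ be a faithfully flat map of $R$-algebras. If some morphism $M\to U'$ in $\mathbf D(R)$ takes $\gamma$ to $1$, then so does some morphism $M\to U$.
\end{lemma}

\begin{proof}
Represent $M$ by a bounded above complex of finite free modules. This shows that $\Hom_{\mathbf D(R)}(M,U')=\Hom_{\mathbf D(R)}(M,U)\otimes_UU'$. Hence evaluation at $\gamma$, viewed as a map $\Hom_{\mathbf D(R)}(M,U)\to U$, becomes surjective after tensoring with $U'$. It is therefore surjective.
\end{proof}

\subsection{Perfectoid rings}
Perfectoid rings are taken in the sense of \cite[Definition 3.5]{BMS18}. They are $p$-adically complete and may have $p$-torsion. A ring is \textit{absolutely integrally closed} if every monic polynomial of positive degree over it has a root in it. Every element $a$ of such a ring has a compatible system of roots $a^{1/q}$. The properties we need are the following, where $B$ is a perfectoid ring.

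\smallskip
\noindent{\rm (P1)} $B$ is reduced \cite[\S2.1.3]{CS24}.

\noindent{\rm (P2)} Let $a_1,\ldots,a_s\in B$ have compatible systems of roots $a_i^{1/q}$, and let $N$ be the ideal generated by all these roots. Then the $p$-adic completion of $B/N$ and the $(p,a_1,\ldots,a_s)$-adic completion of $B$ are perfectoid \cite[Proposition 2.1.11]{CS24}.

\noindent{\rm (P3)} (Andr\'e's flatness lemma.) There is a $p$-completely faithfully flat map $B\to B'$ with $B'$ perfectoid and absolutely integrally closed \cite[Theorem 7.14]{BS22}. In particular, $B/p^nB\to B'/p^nB'$ is faithfully flat for all $n$.

\noindent{\rm (P4)} (Arc descent.) There is a map $B\to C$, where $C$ is a product of valuation rings, with the following property. The $p$-completed tensor powers
$$C^n=C\,\widehat\otimes_B\cdots\widehat\otimes_B\,C\qquad(n+1\text{ factors})$$
are perfectoid, and $B\to C^\bullet$ is a quasi-isomorphism \cite[Remark 8.9, Proposition 8.10]{BS22}.

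\noindent{\rm (P5)} If $R$ is a local domain of mixed characteristic $(0,p)$ with absolute integral closure $R^+$, then the $p$-adic completion of $R^+$ is perfectoid \cite[Example 3.8]{BIM19}.

\noindent{\rm (P6)} A regular local ring $A$ of mixed characteristic $(0,p)$ has a faithfully flat algebra that is perfectoid and absolutely integrally closed. Indeed, $A$ has a faithfully flat perfectoid algebra by \cite[Theorem 4.7]{BIM19}. Apply (P3) to it, and use that a $p$-complete and $p$-completely flat module over a Noetherian ring is flat \cite[Lemma 5.15]{Bha20}.

\begin{lemma}\label{lem:radical}
In the setting of {\rm (P2)}, let $\xi$ be an element of a $B$-module that is killed by a power of $p$. Then $\sqrt{(a_1,\ldots,a_s)B}$ kills $\xi$ if and only if $a_i^{1/q}\xi=0$ for all $i$ and $q$.
\end{lemma}

\begin{proof}
By (P1) and (P2), the ideal $\bigcap_n(N+p^nB)$ is radical. Hence
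$$N\subseteq\sqrt{(a_1,\ldots,a_s)B}\subseteq N+p^nB\quad\text{for all }n.\qedhere$$
\end{proof}

\subsection{Rings with a prescribed completion}
Let $(T,\fm)$ be a complete local ring of characteristic zero. Call a prime $\fP$ of $T$ \textit{admissible} if $\fP\neq\fm$, $\fP\cap\ZZ=0$, and $\fP$ contains every associated prime of $T$. The next two theorems are special cases of the cited results.

\begin{theorem}[{\cite[Lemma 2.8]{CL04}}]\label{thm:CL}
Let $\fP$ be admissible. There is a local domain $R$ with $\widehat R=T$ such that the primes of $T$ contracting to zero in $R$ are exactly those contained in $\fP$, and $R/\fa$ is complete for every nonzero ideal $\fa$ of $R$.
\end{theorem}

\begin{remark}\label{rem:CL}
For this ring $R$, let $\fQ\not\subseteq\fP$ be a prime of $T$ and put $\fp=\fQ\cap R$. Then $\fp\neq0$ and $R/\fp=T/\fp T$, so $\fQ=\fp T$. The closed fibre of the flat local map $R_\fp\to T_\fQ$ is thus a field, and these two rings have the same dimension and the same depth.
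\end{remark}

\begin{theorem}[{\cite[Corollary 2.4]{Jen06}}]\label{thm:Jensen}
Suppose that $|T/\fm|=|T|$ and $\depth T\geq2$. Let $\fP$ be an admissible prime containing every prime $\fQ$ with $\hgt\fQ>\depth T_\fQ=1$. Then there is a local UFD $R$ with $\widehat R=T$ and $R\cap\fP=0$.
\end{theorem}

\section{Perfectoid purity and completions of splinters}\label{sec:criterion}

As in \cite{LR01} and \cite{LS24}, the plan is to confine all obstructions to splitting to one prime of $T$, and then to place that prime in the generic formal fibre. Our substitute for tight closure is the next proposition. It is a form of the almost splitting that underlies \cite{And18} and \cite{Bha18}. For our purposes it matters that the element $h$ can be found in $R$ itself, and that nothing is assumed about the singularities of $R$.

\begin{proposition}\label{prop:factor}
Let $R$ be a Noetherian domain of characteristic zero, $B$ an absolutely integrally closed perfectoid $R$-algebra, and $Y\to\Spec R$ a proper surjective morphism. Let $c\in R$ be nonzero, and suppose that $\gamma\in H^0(Y,\cO_Y)$ and $\beta\in B$ are $q$-th roots of the images of $c$. Then there is a nonzero $h\in R$ such that, for every $b\in\sqrt{hB}$, some morphism $\RG(Y,\cO_Y)\to B$ in $\mathbf D(R)$ takes $\gamma$ to $b\beta$.
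\end{proposition}

\begin{proof}
We first reduce to a blow-up. Let $K$ be the fraction field of $R$ and $L$ the residue field of a closed point of the generic fibre of $Y$. Write $L=K(\theta)$, and scale $\theta$ so that its monic minimal polynomial $F$ lies in $R[X]$. Then $S=R[\theta]$ is isomorphic to $R[X]/(F)$, so a root of $F$ in $B$ makes $B$ an $S$-algebra. The scheme-theoretic image of $\Spec L$ in $Y\times_R\Spec S$ is proper and birational over $\Spec S$. By \cite[Tag 081T]{Stacks}, it is dominated by the blow-up $Z$ of a nonzero ideal $J$ of $S$. Pulling back along $Z\to Y$, we may assume that $Y=Z$. Since $S$ is a domain integral over $R$, we have $J\cap R\neq0$. Choose a nonzero $h\in J\cap cR$.

Take $B\to C^\bullet$ as in (P4), and let $\overline C{}^n$ be the quotient of $C^n$ by its $h$-power torsion. Then $\overline C{}^\bullet$ is a cosimplicial $B$-algebra. A finitely generated ideal in a product of valuation rings is principal, so $J\overline C{}^n$ is principal for every $n$. It contains the nonzerodivisor $h$, and hence it is invertible. By the universal property of blowing up, there is a unique $S$-morphism $\Spec\overline C{}^n\to Z$. By uniqueness these morphisms commute with all face and degeneracy maps. They give a morphism
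\begin{equation}\label{eq:pullback}
\RG(Z,\cO_Z)\longrightarrow\overline C{}^\bullet
\end{equation}
in $\mathbf D(R)$. We denote the image of $\gamma$ in each $\overline C{}^n$ again by $\gamma$.

Next we compare $\gamma$ with $\beta$. The ring $\overline C{}^0$ is the product of those valuation rings in $C$ in which $h\neq0$. In each of them $\gamma^q=\beta^q=c\neq0$, so $\beta/\gamma$ is a root of unity and lies in the valuation ring. Hence $w\gamma=\beta$ for some $w\in\overline C{}^0$. Both images of $w$ in $\overline C{}^1$ satisfy this same equation, and $\gamma$ is a nonzerodivisor on $\overline C{}^1$ because it divides $h$. So the two images agree, that is, $w\in H^0(\overline C{}^\bullet)$. Multiplication by $w$ is therefore an endomorphism of the complex $\overline C{}^\bullet$, and it takes $\gamma$ to $\beta$.

Finally, let $b\in\sqrt{hB}$. If $a\in C^n$ is killed by a power of $h$, then $ba$ is nilpotent, and so $ba=0$ by (P1). Thus multiplication by $b$ induces a map of complexes $\overline C{}^\bullet\to C^\bullet$. The composite
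$$\RG(Z,\cO_Z)\xrightarrow{\ \eqref{eq:pullback}\ }\overline C{}^\bullet\xrightarrow{\ w\ }\overline C{}^\bullet\xrightarrow{\ b\ }C^\bullet\simeq B$$
takes $\gamma$ to $b\beta$.
\end{proof}

We now produce the prime. It plays the role of the splitting prime of Aberbach and Enescu \cite{AE05}, a perfectoid version of which is due to Fayolle \cite{Fay25}. We need a prime that avoids $p$, and we construct one directly.

\begin{lemma}\label{lem:prime}
Let $T$ satisfy condition {\rm (i)} of Theorem \ref{thm:intro1}. Then $T$ is reduced of characteristic zero. Moreover, there are an admissible prime $\fP$ of $T$ and an absolutely integrally closed perfectoid $T$-algebra $B$ with the following property. Every $c\in T\setminus\fP$ has a $q$-th root $\beta\in B$, for some $q$, such that for every $h\in T\setminus\fP$ there is $b\in\sqrt{hB}$ making the map $T\to B$, $1\mapsto b\beta$, pure.
\end{lemma}

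\begin{proof}
Let $B_0$ be the algebra given by (i). A pure map is injective, so $T\to B_0$ is injective and $T$ is reduced by (P1). Choose $B_0\to B$ as in (P3). Every element of $B_0\otimes_TE$ is killed by a power of $p$, so $B_0\otimes_TE\to B\otimes_TE$ is injective. Hence $\eta=1\otimes u\in B\otimes_TE$ is not killed by $\sqrt{pB}$.

For $\xi\in B\eta$, put
$$\fP(\xi)=\big\{c\in T:\ \sqrt{pcB}\ \xi=0\big\}.$$
This is an ideal of $T$ by Lemma \ref{lem:radical}. It is proper if and only if $\sqrt{pB}\,\xi\neq0$, and in that case it does not contain $p$. Also $\fP(\xi)\subseteq\fP(a\xi)$ for all $a\in B$. Since $\fP(\eta)$ is proper and $T$ is Noetherian, we can choose $\xi\in B\eta$ so that $\fP=\fP(\xi)$ is maximal among the proper ideals of this form.

Let $c\in T\setminus\fP$, and choose compatible systems of roots of $p$ and of $c$ in $B$. By Lemma \ref{lem:radical}, $p^{1/q}c^{1/q}\xi\ne0$ for some $q$. Put $\beta=c^{1/q}$. Then $\fP(\beta\xi)$ is proper, so it equals $\fP$ by maximality. Hence for every $h\in T\setminus\fP$ there is an element $b$ with
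\begin{equation}\label{eq:bbeta}
b\in\sqrt{phB}\qquad\text{and}\qquad b\beta\xi\neq0.
\end{equation}
As $\xi\in B\eta$, it follows that $b\beta\eta\neq0$. This means that $1\mapsto b\beta$ is pure.

It remains to see that $\fP$ is an admissible prime. In \eqref{eq:bbeta} we have $b\beta\in\sqrt{pchB}$, so $ch\notin\fP$. Thus $\fP$ is prime. If $c'c=0$ with $c'\in T$, then $c'\beta$ is nilpotent, so $c'b\beta=0$, and $c'=0$ by purity. Thus $\fP$ contains all zerodivisors of $T$. Since $p\notin\fP$, the ring $T$ has characteristic zero, $\fP\cap\ZZ=0$, and $\fP$ is not maximal.
\end{proof}

The following theorem contains Theorem \ref{thm:intro1}.

\begin{theorem}\label{thm:criterion}
Let $(T,\fm)$ be a complete local ring of residue characteristic $p>0$. Conditions {\rm (i)} and {\rm (ii)} of Theorem \ref{thm:intro1} are equivalent to each other and to the following.\\
{\rm (iii)} $T$ is the completion of a local domain $R$ of characteristic zero such that $R\to R^+$, $1\mapsto p^{1/q}$, is pure for some $q$.\\
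If they hold and $\fP$ is as in Lemma \ref{lem:prime}, then every local domain $R$ with $\widehat R=T$ and $R\cap\fP=0$ has the property in {\rm (ii)}.
\end{theorem}

\begin{proof}
(i) $\implies$ (ii). Take $\fP$ and $B$ from Lemma \ref{lem:prime}. Let $R$ be any local domain with $\widehat R=T$ and $R\cap\fP=0$. One exists by Theorem \ref{thm:CL}. A nonzero $c\in R$ lies outside $\fP$, so Lemma \ref{lem:prime} provides $q$ and $\beta$ for it.

Let $Y$ and $\gamma$ be as in (ii), and let $h\in R$ be the element given by Proposition \ref{prop:factor}. Then $h\notin\fP$. By Lemmas \ref{lem:prime} and \ref{lem:matlis}, there are $b\in\sqrt{hB}$ and a $T$-linear map $B\to T$ taking $b\beta$ to $1$. Composing with the morphism of Proposition \ref{prop:factor} gives a morphism $\RG(Y,\cO_Y)\to T$ that takes $\gamma$ to $1$. Now apply Lemma \ref{lem:descent} to $R\to T$. This also proves the last assertion of the theorem.

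(ii) $\implies$ (iii). Apply (ii) with $c=p$ and $Y=\Spec S$, where $S$ runs over the finite $R$-subalgebras of $R^+$ containing $p^{1/q}$. A direct limit of split maps is pure.

(iii) $\implies$ (i). Let $B$ be the completion of $R^+$ with respect to the maximal ideal of $R$. It is a $T$-algebra, and it is perfectoid by (P5) and (P2). We have $B\otimes_TE=R^+\otimes_RE$, and $p^{1/q}\otimes u$ is nonzero in this module by purity. So (i) holds with $b=p^{1/q}$.
\end{proof}

\begin{remark}
The last step, with $1$ in place of $p^{1/q}$, shows that the completion of any local splinter of mixed characteristic is perfectoid pure. For completions of plain splinters, then, perfectoid purity is necessary and condition (i) is sufficient. We do not claim a characterization of that class.
\end{remark}

We state the consequences in a form that also applies in equal characteristic zero.

\begin{proposition}\label{prop:consequences}
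Let $(T,\fm)$ be a reduced complete local ring of characteristic zero with an admissible prime $\fP$. Suppose that every local domain $R$ with $\widehat R=T$ and $R\cap\fP=0$ is a derived splinter.\\
{\rm (1)} There is such a ring $R$ that is Nagata, and that is catenary if and only if $T$ is equidimensional.\\
{\rm (2)} If $\dim T\geq2$ and $|T/\fm|=|T|$, then there is such a ring that is a UFD.
\end{proposition}

\begin{proof}
(1) Let $R$ be the ring of Theorem \ref{thm:CL}. It is a derived splinter, and hence normal. Its generic formal fibre is a reduced algebra over a field of characteristic zero. Its formal fibre at a nonzero prime is the residue field at that prime. So all formal fibres are geometrically reduced, and $R$ is Nagata \cite[Tag 0BJ0]{Stacks}.

If $T$ is equidimensional, then $R$ is universally catenary \cite[Theorem 31.6]{Mat}. Suppose instead that $\dim T/\fq<\dim T$ for a minimal prime $\fq$. Choose $a\in\fm\setminus\fP$ and a prime $\fQ$ minimal over $\fq+aT$, and put $\fp=\fQ\cap R$. Since $\fq\subseteq\fP$, we have
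$$\depth T_\fQ\leq\dim T_\fQ/\fq T_\fQ=1.$$
By Remark \ref{rem:CL}, $\fp\ne0$ and $\depth R_\fp\leq1$. Normality gives $\hgt\fp=1$. As $R/\fp=T/\fQ$, we obtain
$$\hgt\fp+\dim R/\fp=1+\dim T/\fQ\leq\dim T/\fq<\dim R.$$
Hence $R$ is not catenary.

(2) Keep the normal domain $R$ from (1). Then $\depth T=\depth R\geq2$. If $\hgt\fQ>\depth T_\fQ=1$ for a prime $\fQ$ of $T$, then $\fQ\subseteq\fP$, for otherwise Remark \ref{rem:CL} would contradict the normality of $R$. So Theorem \ref{thm:Jensen} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:intro}]
By Lemma \ref{lem:prime} and Theorem \ref{thm:criterion}, the hypotheses of Proposition \ref{prop:consequences} hold.
\end{proof}

\section{Stanley-Reisner rings and derived splinters}\label{sec:SR}

Throughout this section $(D,\fn)$ is a complete regular local ring of characteristic zero. We put
$$A=D[[x_1,\ldots,x_n]],\qquad T=A/I,\qquad \fP=(x_1,\ldots,x_n)T,$$
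where $I$ is generated by squarefree monomials $m_1,\ldots,m_s$ of positive degree in the $x_i$. Then $T/\fP=D$. The ring $T$ is reduced, and its minimal primes are generated by subsets of the variables. So $\fP$ is admissible when $\dim D\geq1$.

The next lemma is a perfectoid version of the F-purity of Stanley-Reisner rings \cite{HR76}, with room for a small perturbation by any element outside $\fP$.

\begin{lemma}\label{lem:SR}
Suppose that $D$ has residue characteristic $p>0$. There is an absolutely integrally closed perfectoid $T$-algebra $B$ such that for every $h\in T\setminus\fP$ there is $b\in\sqrt{hB}$ making $T\to B$, $1\mapsto b$, pure. In particular, $T$ satisfies the conditions of Theorem \ref{thm:intro1}.
\end{lemma}

\begin{proof}
Let $A\to C$ be faithfully flat with $C$ perfectoid and absolutely integrally closed, as in (P6). Choose compatible systems of roots $x_i^{1/r}$ in $C$. They determine roots of all monomials. Put
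$$I_r=(m_1^{1/r},\ldots,m_s^{1/r})C,\qquad I_\infty=\bigcup_rI_r,$$
and let $B$ be the $p$-adic completion of $C/I_\infty$. It is a perfectoid $T$-algebra by (P2). Since $C$ is $p$-adically complete, $B$ is a quotient of $C$, and so it is absolutely integrally closed.

Let $\fM$ be the maximal ideal of $A$, and put $z_r=(x_1\cdots x_n)^{1-1/r}$. By flatness, $x_1,\ldots,x_n$ is a regular sequence on $C/\fn C$ in every order. The same is then true of any positive powers of $x_1^{1/r},\ldots,x_n^{1/r}$ \cite[Tag 07DV]{Stacks}. Cancelling the factors of $z_r$ one at a time gives
\begin{equation}\label{eq:colon}
\fM C:_Cz_r=\fn C+(x_1^{1/r},\ldots,x_n^{1/r})C.
\end{equation}
The right side lies in $\sqrt{\fM C}\neq C$. Hence $z_r\notin\fM C$.

Lift $h$ to $\tilde h\in A$, and let $h_0\in D$ be the constant term of $\tilde h$. Since $h\notin\fP$, we have $h_0\neq0$. Choose $q$ with $h_0\notin\fn^q$, and choose $\tilde b\in C$ with $\tilde b^q=\tilde h$. We claim that
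\begin{equation}\label{eq:claim}
\tilde b\,z_r\notin\fM C\qquad\text{for every }r.
\end{equation}
Suppose this fails for some $r$. By \eqref{eq:colon}, $\tilde b\in\fn C+(x_1^{1/r},\ldots,x_n^{1/r})C$. Taking $q$-th powers gives
$$h_0\in\fn^qC+(x_1^{1/r},\ldots,x_n^{1/r})C.$$
Thus $h_0z_r\in\fa C$, where $\fa=\fn^qA+(x_1,\ldots,x_n)A$. Since $C$ is flat over $A$ and $h_0\notin\fa$, we get $z_r\in(\fa:_Ah_0)C\subseteq\fM C$. This contradiction proves \eqref{eq:claim}.

Let $E_A$ be the injective hull of $A/\fM$ over $A$. By flatness, $C/\fM C\to C\otimes_AE_A$ is injective. So \eqref{eq:claim} and Lemma \ref{lem:matlis} give an $A$-linear map $\psi_r\colon C\to A$ with $\psi_r(\tilde bz_r)=1$. Define $\varphi_r(a)=\psi_r(z_ra)$. As $m_j$ is squarefree, $z_rm_j^{1/r}\in m_jC$, and therefore $\varphi_r(I_r)\subseteq I$. Thus $\varphi_r$ induces a $T$-linear map $C/I_r\to T$ taking $\tilde b$ to $1$.

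It follows that $\tilde b\otimes u\neq0$ in $(C/I_r)\otimes_TE$ for every $r$. So it is nonzero in the direct limit, which is $(C/I_\infty)\otimes_TE=B\otimes_TE$. The image $b$ of $\tilde b$ in $B$ has the required property. For the last assertion, take $h=p$.
\end{proof}

The next theorem makes no assumption on the residue field of $D$. We deduce the case of equal characteristic zero from that of mixed characteristic.

\begin{theorem}\label{thm:SR}
Let $R$ be a Noetherian domain and $R\to T$ a ring map such that $R\to T/\fP$ is injective. Let $Y\to\Spec R$ be proper and surjective. Then some morphism $\RG(Y,\cO_Y)\to T$ in $\mathbf D(R)$ takes $1$ to $1$.
\end{theorem}

\begin{proof}
Suppose first that $D$ has residue characteristic $p>0$, and take $B$ from Lemma \ref{lem:SR}. Apply Proposition \ref{prop:factor} with $c=\beta=\gamma=1$. The resulting element $h\neq0$ maps into $T\setminus\fP$. So there are $b\in\sqrt{hB}$ and a $T$-linear map $B\to T$ taking $b$ to $1$. Its composite with the morphism of Proposition \ref{prop:factor} is as required.

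Now suppose that $D\supseteq\mathbb Q$. Write $R$ as the union of its finitely generated subrings $R_\lambda$. For large $\lambda$, the scheme $Y$ descends compatibly to proper $R_\lambda$-schemes $Y_\lambda$. The image of $Y_\lambda$ is closed and contains the generic point, so it is all of $\Spec R_\lambda$. Computing with \v Cech complexes gives
$$H^0\big(\RG(Y,\cO_Y)\otimes^{\mathbf L}_RE\big)=\varinjlim_\lambda H^0\big(\RG(Y_\lambda,\cO_{Y_\lambda})\otimes^{\mathbf L}_{R_\lambda}E\big).$$
By Lemma \ref{lem:matlis}, we may therefore assume that $R$ is finitely generated over $\ZZ$.

Put $\Lambda=\ZZ[x_1,\ldots,x_n]/(m_1,\ldots,m_s)$. Write $D=K[[t_1,\ldots,t_e]]$ with $K$ a field of characteristic zero. Then $T$ is the completion of a local ring of $\Lambda\otimes_\ZZ K[t_1,\ldots,t_e]$, so $\Lambda\to T$ is a regular map. By Popescu's theorem \cite[Tag 07GC]{Stacks}, $T$ is a filtered colimit of smooth $\Lambda$-algebras. The map $R\to T$ factors through one of them, say $\Lambda'$. Choose a maximal ideal $\fM'$ of $\Lambda'$ containing the preimage of the maximal ideal of $T$, and put $U=\Lambda'_{\fM'}$. We obtain maps
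$$R\longrightarrow U\longrightarrow T.$$
The residue field of $U$ is finite, and $x_1,\ldots,x_n\in\fM'$.

Near $\fM'$, the ring $\Lambda'$ is \'etale over a polynomial ring $\Lambda[y_1,\ldots,y_k]$. Hence $\widehat U$ is finite \'etale over $D_0[[x_1,\ldots,x_n]]/(m_1,\ldots,m_s)$, where $D_0$ is the completion of $\ZZ[y_1,\ldots,y_k]$ at a maximal ideal. A local finite \'etale algebra over a complete local ring is determined by its residue field. Therefore
$$\widehat U\cong D'[[x_1,\ldots,x_n]]/(m_1,\ldots,m_s),$$
where $D'$ is a complete regular local ring of mixed characteristic.

The map $R\to U/(x_1,\ldots,x_n)$ is injective, because its composite with the map to $T/\fP$ is injective. So $R\to D'$ is injective as well. The first case now gives a morphism $\RG(Y,\cO_Y)\to\widehat U$ taking $1$ to $1$. By Lemma \ref{lem:descent} there is such a morphism to $U$, and we compose it with $U\to T$.
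\end{proof}

\begin{corollary}\label{cor:SR}
Every local domain $R$ with $\widehat R=T$ and $R\cap\fP=0$ is a derived splinter. Consequently Theorem \ref{thm:intro2} holds.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{thm:SR} and Lemma \ref{lem:descent}. If $\dim D\geq1$, then $\fP$ is admissible and Proposition \ref{prop:consequences} applies.
\end{proof}

\section{Examples answering the question of Loepp and Simpson}\label{sec:examples}

Let $V$ be a complete discrete valuation ring of characteristic zero with residue field $k$, and let $d\geq3$. Taking $V$ to be a ring of Witt vectors, or $V=\mathbb C[[t]]$, the next two propositions prove Theorem \ref{thm:intro3}.

\begin{proposition}\label{prop:noncat}
The ring
$$T=V[[x_1,\ldots,x_{d-1},y]]/(x_1y,\ldots,x_{d-1}y)$$
is the completion of a $d$-dimensional Nagata derived splinter that is not catenary.
\end{proposition}

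\begin{proof}
The two components of $\Spec T$ have dimensions $d$ and $2$. Apply Theorem \ref{thm:intro2}.
\end{proof}

A noncatenary ring is never Cohen-Macaulay. The Cohen-Macaulay property can also fail when all chain conditions hold.

\begin{proposition}\label{prop:nonCM}
The ring
$$T=V[[x_1,\ldots,x_{d-1},y_1,\ldots,y_{d-1}]]/(x_iy_j:1\leq i,j\leq d-1)$$
is the completion of a universally catenary derived splinter $R$ with an isolated singularity, $\dim R=d$ and $\depth R=2$. One can take $R$ to be Nagata. If $|k|=2^{\aleph_0}$, one can instead take $R$ to be a UFD.
\end{proposition}

\begin{proof}
Let $\fP$ be the ideal generated by all the variables. By Corollary \ref{cor:SR} and Proposition \ref{prop:consequences}, there is a Nagata derived splinter $R$ with $\widehat R=T$ and $R\cap\fP=0$. If $|k|=2^{\aleph_0}$, then $|T|=|k|$, and there is also such a derived splinter that is a UFD. The rest of the proof applies to either choice.

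Both components of $\Spec T$ have dimension $d$, so $R$ is universally catenary \cite[Theorem 31.6]{Mat}. There is an exact sequence
$$0\to T\to V[[x_1,\ldots,x_{d-1}]]\oplus V[[y_1,\ldots,y_{d-1}]]\to V\to0.$$
Its middle term has depth $d\geq3$ and its right term has depth $1$. Hence $\depth R=\depth T=2$. Finally, $T_\fQ$ is regular unless $\fQ$ is $\fP$ or the maximal ideal. A prime $\fQ$ lying over a nonzero nonmaximal prime $\fp$ of $R$ is neither of these. So $R_\fp$ is regular by flat descent.
\end{proof}

\begin{example}
The smallest cases are
$$\ZZ_p[[x,y,z]]/(xz,yz)\qquad\text{and}\qquad\ZZ_p[[x,y,z,w]]/(xz,xw,yz,yw).$$
The first is the completion of a three-dimensional noncatenary derived splinter $R$, in which $0\subset(p,x,y)\cap R\subset\fm_R$ is a saturated chain of primes. The second is the completion of a three-dimensional universally catenary derived splinter that is not Cohen-Macaulay.
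\end{example}

The completions above are reducible. A normal one can be obtained from the next lemma.

\begin{lemma}\label{lem:lift}
Let $T$ be a $p$-torsion-free complete local ring of residue characteristic $p$. Suppose that the Frobenius map of $T/pT$ lifts to a pure ring map $\phi\colon T\to T$. Then $T$ satisfies the conditions of Theorem \ref{thm:intro1}.
\end{lemma}

\begin{proof}
Let $T_\infty=\varinjlim(T\xrightarrow{\phi}T\xrightarrow{\phi}\cdots)$. Then $T\to T_\infty$ is pure, $T_\infty$ is $p$-torsion-free, and $T_\infty/pT_\infty$ is perfect. Let $B$ be the $p$-adic completion of $B'=T_\infty\otimes_\ZZ\ZZ[p^{1/p^\infty}]$. It is $p$-torsion-free, and Frobenius induces an isomorphism $B/p^{1/p}B\to B/pB$. So $B$ is perfectoid \cite[Lemma 3.10]{BMS18}. The element $p^{1/p}$ belongs to a basis of $B'$ over $T_\infty$. Hence $p^{1/p}\otimes u\neq0$ in $B'\otimes_TE=B\otimes_TE$.
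\end{proof}

\begin{example}
For every $p$ there is a four-dimensional derived splinter of mixed characteristic $(0,p)$ that is analytically normal and not Cohen-Macaulay.

Let $X$ be the canonical lift over $W(\overline{\mathbb F}_p)$ of an ordinary abelian surface $X_0$. By \cite[Appendix, Theorem 1]{MS87}, $X$ carries a lift $F$ of Frobenius and an ample line bundle $L$ with $F^*L\cong L^p$. These induce a finite lift $\phi$ of Frobenius on the normal graded ring $G=\bigoplus_{n\geq0}H^0(X,L^n)$. Up to a twist by the Frobenius of $W(\overline{\mathbb F}_p)$, the map $F$ is an isogeny with diagonalizable kernel $\mu_p^2$. So $\cO_X\to F_*\cO_X$ splits, and hence $\phi$ splits.

The completion $T$ of $G$ at its homogeneous maximal ideal is thus a normal domain of dimension four that satisfies the hypotheses of Lemma \ref{lem:lift}. It is not Cohen-Macaulay, because $G/pG$ is the section ring of an ample line bundle on $X_0$ and $H^1(X_0,\cO_{X_0})\neq0$. By Corollary \ref{cor:intro}, $T$ is the completion of a Nagata derived splinter.
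\end{example}

\end{document}
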